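\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,titlesec,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\titleformat{\section}{\normalfont\large\scshape\centering}{\thesection.}{0.5em}{}
\titleformat{\subsection}{\normalfont\normalsize\bfseries}{\thesubsection}{0.5em}{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Xp}{X_{\bot}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\textbf{\large AN ELEMENTARY PROOF OF INJECTIVITY FOR THE
ATTENUATED MAGNETIC RAY TRANSFORM}}
\author{Claude}
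\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} Ainsworth \cite{A13} proved that the ray transform
of a simple magnetic surface, attenuated by a unitary connection and a
skew-Hermitian Higgs field, has only the obvious kernel on functions and
1-forms. His proof depends on smooth holomorphic integrating factors, and
through them on the microlocal theory of the unattenuated transform. We give a
short proof that needs neither. One energy inequality yields, by duality,
distributional integrating factors for small scalar connections. These depend
analytically on a parameter, and that is enough.

\section{Introduction}

\subsection{Magnetic Flows}
Throughout, $(M,g)$ is a compact oriented surface with boundary, and
$\pi:SM\to M$ is its unit circle bundle. We write $X$ and $V$ for the geodesic
and vertical vector fields. A 1-form $\alpha$ with $d\alpha=\lambda\,dV_g$
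determines the \emph{magnetic flow} $\varphi_t$, with generator
\[G:=X+\lambda V.\]
Let $b$ be a defining function for $\partial M$, positive in the interior. The
boundary is \emph{strictly magnetic convex} if $G^2b<0$ on $S(\partial M)$. The
system $(M,g,\alpha)$ is \emph{simple} if, in addition, for each $x\in M$ the
map $\exp^\mu_x(tv):=\pi\varphi_t(x,v)$, $t\ge0$, $v\in S_xM$, is a
$C^1$-diffeomorphism from its domain onto $M$. The sets of inward and outward
unit vectors at $\partial M$, tangent vectors included, are denoted by
$\partial_+(SM)$ and $\partial_-(SM)$.

\subsection{Connections and Higgs Fields}
A \emph{unitary pair} $(A,\Phi)$ consists of a smooth $\mathfrak u(n)$-valued
1-form $A$, the connection, and a smooth map $\Phi:M\to\mathfrak u(n)$, the
Higgs field. We regard 1-forms as functions on $SM$, and put
\[d_A:=d+A,\qquad P:=G+A+\Phi.\]

\begin{definition}
For $f\in C^\infty(SM,\C^n)$, let $u^f$ be obtained by solving $Pu=-f$ along
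each orbit, with $u|_{\partial_-(SM)}=0$. The attenuated magnetic ray transform
of $f$ is $I_{A,\Phi}f:=u^f|_{\partial_+(SM)}$.
\end{definition}

\subsection{Summary of the Results}
Our purpose is to give a simpler proof of the following result
\cite[Theorem 1.2]{A13}.

\begin{theorem}\label{main}
Let $(A,\Phi)$ be a unitary pair on a simple magnetic surface $(M,g,\alpha)$.
Let $F$ be a smooth function and $\sigma$ a smooth 1-form on $M$, both with
values in $\C^n$. If $I_{A,\Phi}(F+\sigma)=0$, then there is
$p\in C^\infty(M,\C^n)$ with $p|_{\partial M}=0$, $F=\Phi p$ and $\sigma=d_Ap$.
\end{theorem}

The case $\lambda=0$ is due to Paternain, Salo and Uhlmann \cite{PSU12}, whose
method is followed in \cite{A13}. We know of no other proof of
Theorem~\ref{main}. Its extension to non-unitary pairs in \cite{JKR} takes it
as an input.

In that method, an energy identity settles the problem once a large scalar
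1-form has been added to $A$. To add this form, one multiplies the solution by
$e^{s\omega}$, where $\omega$ is a smooth holomorphic integrating factor. The
existence of $\omega$ is the deep step. It is derived from a commutator formula
for the Hilbert transform and the surjectivity of the adjoint ray transform on
functions and solenoidal 1-forms \cite[Theorem 7.3]{DPSU}. The surjectivity in
turn requires the pseudodifferential analysis of the normal operator, Fredholm
theory, and the injectivity of the unattenuated transform.

We keep the energy identity and the scalar 1-form, and remove this whole chain.
Let $\N_s$ be the space of obstructions when the added form has size $s$ (see
(\ref{Ns}) below). The proof has three steps.
\begin{enumerate}
\item An energy inequality shows that $\N_s=0$ for large $s$.
\item The same inequality, dualized, gives a convergent Neumann series
$W^\eps$ with $W^0=1$. Multiplication by $W^\eps$ induces a map
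$\N_s\to\N_{s+\eps}$ for $|\eps|<\eps_0$, where $\eps_0$ is independent of $s$.
\item If $\N_{s+\eps}=0$ for an interval of such $\eps$, then by analyticity
this map also vanishes at $\eps=0$, where it is the identity. Hence $\N_s=0$.
\end{enumerate}
The factor $W^\eps$ is never exponentiated or inverted, so it may be a
distribution. We also bound the Higgs term using a single Fourier mode, in
place of the recursion over all modes in \cite{PSU12}. Besides the basic
geometry recalled in Section~\ref{prelim}, we use only textbook results:
isothermal coordinates, the Riesz representation theorem, the Fourier transform
in the plane and the Malgrange division theorem. The other two theorems of
\cite{A13} follow in a few lines, as we show in Section~\ref{appl}.

Several ingredients are borrowed. The energy identity, the use of a Riccati
equation, and Step 1 come from \cite{PSU12,A13}. Dualizing an energy estimate
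to obtain distributional solutions of transport equations is an idea of
\cite{PSU14}; see \cite{A15} for magnetic flows and \cite{BLP} for products of
such distributions. Lemma~\ref{modes} is akin to the iteration of the Beurling
transform in \cite{PSU15}, and Lemma~\ref{smooth} is a version of the fold
argument of \cite{PU}. Scalar changes of connection, handled by smooth
integrating factors, and analytic families of connections are studied in
\cite{MP}. To our knowledge, the new point is the combination of Steps 2 and 3.

\section{Preliminaries}\label{prelim}
We use the following standard consequences of simplicity \cite{DPSU}. The
surface $M$ is a disc. The orbit of each point of $SM$ enters and leaves at
finite times $\tau_-\le0\le\tau_+$. These times are continuous on $SM$, vanish
on $S(\partial M)$, and are smooth elsewhere. Finally, $M$ lies in the interior
of a slightly larger simple magnetic surface $M_1$. We extend all smooth data
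to $M_1$.

Use isothermal coordinates to identify the interior of $M_1$ with a domain in
$\C$, so that $g=e^{2\rho}|dz|^2$, $z=x_1+ix_2$. If $\theta$ is the argument of
$v$, then $V=\partial_\theta$ and
\begin{equation}\label{coords}
X=e^{-\rho}\big(e^{i\theta}\partial_z+e^{-i\theta}\partial_{\bar z}
+(\rho_{x_2}\cos\theta-\rho_{x_1}\sin\theta)\partial_\theta\big).
\end{equation}
Put $\Xp:=[X,V]$ and $\K:=K+\Xp\lambda+\lambda^2$, where $K$ is the Gaussian
curvature. The structure equations $[V,\Xp]=X$ and $[X,\Xp]=-KV$ (see
\cite{GK}) give
\begin{equation}\label{brackets}
[G,V]=\Xp,\qquad [G,\Xp]=\lambda G-\K V.
\end{equation}
The fields $G,\Xp,V$ preserve the Liouville measure $d\Sigma^3$. We write
$\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and norm of
$L^2(SM,\C^n)$.

A function or distribution $u$ has Fourier modes
$u_k=\tilde u_k(z)e^{ik\theta}$. It is \emph{holomorphic} if $u_k=0$ for $k<0$.
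We use the two projections
\[u^-:=\sum_{k\le-1}u_k,\qquad Tu:=\sum_{k\le-2}u_k.\]
The operator $X+A$ shifts modes by $\pm1$, while $\lambda V+\Phi$ preserves
them. Hence
\begin{equation}\label{trunc}
TPu=TP(u^-).
\end{equation}
Let $\D^n$ be the space of $h\in C^\infty(SM,\C^n)$ with $h=h^-$ and
$h|_{\partial(SM)}=0$.

Now set $\psi:=|z|^2$ and $a:=(X+i\Xp)\psi=2e^{-\rho}\bar z e^{i\theta}$. For
$s\in\mathbb R$ define
\begin{equation}\label{Ns}
P_s:=P+is(\Xp\psi),\qquad \N_s:=\{h\in\D^n:\ TP_sh=0\}.
\end{equation}
Since $\Xp\psi$ is a real 1-form, $P_s$ is again the operator of a unitary
pair. We note that
\begin{equation}\label{conj}
P_{s+\eps}(e^{\eps\psi}u)=e^{\eps\psi}(P_s+\eps a)u.
\end{equation}

The absence of conjugate points enters through the next lemma.

\begin{lemma}\label{riccati}
There are $\delta>0$ and $r\in C^\infty(SM,\mathbb R)$ with
$Gr+r^2+\K=-\delta$.
\end{lemma}
\begin{proof}
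Along each orbit in $SM_1$, starting from its entry point, solve
\[\ddot y+(\K+\delta)y=0,\qquad y(0)=0,\quad\dot y(0)=1.\]
This defines a function $y_\delta$ on $SM$, smooth jointly in the point and in
$\delta$. Write $d\varphi_t(V)=c_1G-c_2\Xp+c_3V$. Then (\ref{brackets}) gives
$\dot c_2=c_3$ and $\dot c_3=-\K c_2$, so $c_2=y_0$. Thus $y_0$ is, up to sign,
the Jacobian in polar coordinates of the magnetic exponential map at the entry
point. As $M_1$ is simple, $y_0>0$ on $SM$. By compactness $y_\delta>0$ on $SM$
for small $\delta>0$, and we take $r:=Gy_\delta/y_\delta$.
\end{proof}

\section{An Energy Inequality}

\begin{proposition}\label{energy}
There is $c>0$, depending only on the magnetic system, such that for every
unitary pair and every $h\in\D^n$,
\[c\big(\|PVh\|^2+\|Vh\|^2\big)\le\|VTPh\|^2+\re\ip{Rh}{Vh}+\re\ip{\Phi h}{Ph}.\]
Here $R$ is the matrix function
\[R:=\lambda\Phi+\Xp(A+\Phi)+X(VA)+[A+\Phi,VA].\]
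\end{proposition}
\begin{proof}
Let $Q:=[P,V]=\Xp-(VA)$. From (\ref{brackets}) and $V(VA)=-A$ we find
\[[V,Q]=P-\lambda V-\Phi,\qquad [P,Q]=\lambda P-\K V-R.\]
The operators $P,Q,V$ are formally skew-adjoint, $V$ is tangent to
$\partial(SM)$, and $w:=Vh$ vanishes there. Integrating by parts,
\begin{align*}
\|VPh\|^2-\|Pw\|^2&=-\re\ip{Qh}{VPh+Pw}\\
&=\re\ip{[V,Q]h}{Ph}+\re\ip{[P,Q]h}{w}\\
&=\|Ph\|^2-\re\ip{\Phi h}{Ph}-\ip{\K w}{w}-\re\ip{Rh}{w}.
\end{align*}
Since $Ph$ has no positive modes,
\[\|VPh\|^2-\|Ph\|^2=\sum_{k\le0}(k^2-1)\|(Ph)_k\|^2\le\|VTPh\|^2.\]
Finally, $2\re\ip{Pw}{rw}=\int r\,G|w|^2\,d\Sigma^3=-\ip{(Gr)w}{w}$. As $r$ is
bounded, Lemma~\ref{riccati} gives
\[\|Pw\|^2-\ip{\K w}{w}=\|Pw-rw\|^2+\delta\|w\|^2\ge c\big(\|Pw\|^2+\|w\|^2\big).\]
The last three displays together prove the inequality.
\end{proof}

We use this twice. First, taking $n=1$, $A=0$ and $\Phi=0$ gives
\begin{equation}\label{scalar}
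\|Vh\|\le C\|VTGh\|,\qquad h\in\D^1.
\end{equation}
The second use is Step 1 of the outline.

\begin{lemma}\label{large}
$\N_s=0$ for all sufficiently large $s$.
\end{lemma}
\begin{proof}
Let $s>0$ and $h\in\N_s$. We apply Proposition~\ref{energy} to $P_s$; all
constants below are independent of $s$ and $h$. Since $V\Xp\psi=X\psi$, the
matrix $R$ is replaced by
\[R_s=R+is(\Xp^2+X^2)\psi=R+is\Delta_g\psi=R+4ise^{-2\rho}.\]
Put $\kappa:=\min_M4e^{-2\rho}>0$. As $h$ has only negative modes,
\[\re\ip{R_sh}{Vh}=\re\ip{Rh}{Vh}+4s\sum_{k\le-1}k\|e^{-\rho}h_k\|^2
\le C\|h\|\|Vh\|-s\kappa\|h\|^2.\]
Next, $P_sh$ has only the modes $-1$ and $0$, so
$\ip{\Phi h}{P_sh}=\ip{\Phi h_{-1}}{(P_sh)_{-1}}$. The modes $-2$ and $0$ of
$2h-iVh=\sum(2+k)h_k$ vanish. Applying $P_s$ to this function and taking the
mode $-1$, we get
\[2(P_sh)_{-1}-i(P_sVh)_{-1}=(\Phi-i\lambda)h_{-1}.\]
Hence $|\ip{\Phi h}{P_sh}|\le C\|h\|(\|P_sVh\|+\|h\|)$. The proposition now
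reads
\[c\big(\|P_sVh\|^2+\|Vh\|^2\big)+s\kappa\|h\|^2
\le C\|h\|\big(\|P_sVh\|+\|Vh\|+\|h\|\big).\]
By Young's inequality $s\kappa\|h\|^2\le C'\|h\|^2$, so $h=0$ once
$s>C'/\kappa$.
\end{proof}

\section{Weak Holomorphic Integrating Factors}
Let $\E$ be the Hilbert space of scalar formal Fourier series
$W=\sum_{k\ge0}W_k$, with $W_k\in L^2(SM)$ and
\[\|W\|_\E^2:=\sum_{k\ge0}(1+k)^{-2}\|W_k\|^2<\infty.\]
Such a series acts on $\zeta\in C^\infty(SM)$ through the bilinear pairing
\[(W,\zeta):=\sum_{k\ge0}\int_{SM}W_k\zeta_{-k}\,d\Sigma^3.\]
Multiplication by $a$ raises modes by one and is bounded on $\E$. We now solve
$(G+\eps a)W=0$ weakly.

\begin{proposition}\label{factor}
There are $\eps_0>0$ and a power series $\eps\mapsto W^\eps$, convergent in
$\E$ for $|\eps|<\eps_0$, such that $W^0=1$ and
\begin{equation}\label{weak}
(W^\eps,G\zeta)=\eps(W^\eps,a\zeta)
\end{equation}
for all $\zeta\in C^\infty(SM)$ vanishing on $\partial(SM)$.
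\end{proposition}
\begin{proof}
Let $W\in\E$. By Cauchy--Schwarz and (\ref{scalar}),
\[|(aW,h)|\le C\|W\|_\E\|Vh\|\le C'\|W\|_\E\|VTGh\|,\qquad h\in\D^1.\]
By the Riesz representation theorem there is a unique $q$ in the $L^2$-closure
of $VTG(\D^1)$ with $(aW,h)=\ip{VTGh}{q}$ for all $h\in\D^1$. It has only modes
$k\le-2$, and $\|q\|\le C'\|W\|_\E$. Therefore $SW:=-V\bar q$ defines a bounded
linear operator on $\E$, the series $SW$ has only modes $k\ge2$, and
\[(SW,G\zeta)=(aW,\zeta)\]
for $\zeta\in\D^1$. For holomorphic $\zeta$ both sides vanish, because $G\zeta$
has only modes $k\ge-1$ and $aW$ has only modes $k\ge1$. Splitting
$\zeta=\zeta^-+(\zeta-\zeta^-)$, we see that the identity holds for every smooth
$\zeta$ vanishing on $\partial(SM)$. For such $\zeta$ we also have
$(1,G\zeta)=0$. Put
\[W^\eps:=\sum_{j\ge0}\eps^jS^j1,\qquad |\eps|<\eps_0:=(1+\|S\|)^{-1}.\]
Then $W^\eps=1+\eps SW^\eps$, and (\ref{weak}) follows.
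\end{proof}

\section{Regularity for the Transport Equation}
We need to know that two functions are smooth: the solution $u^f$, and the
negative part of a product with $W^\eps$.

For the first we use the following case of the Malgrange division theorem
\cite[Theorem 7.5.6]{H}. Let $\beta(t,w)$ be smooth near $(0,w_0)$, with
$\beta=\partial_t\beta=0$ and $\partial_t^2\beta\ne0$ at that point. Then any
smooth $E(t,w)$ can be written near $(0,w_0)$ as
\begin{equation}\label{division}
E(t,w)=E_0(w)+tE_1(w)+\beta(t,w)E_2(t,w),
\end{equation}
with $E_0,E_1,E_2$ smooth.

\begin{lemma}\label{smooth}
If $f\in C^\infty(SM,\C^n)$ and $I_{A,\Phi}f=0$, then $u^f$ is smooth on $SM$.
\end{lemma}
\begin{proof}
For $w=(x,v)$, let the matrix $U(t,w)$ solve
$\partial_tU=U\cdot(A+\Phi)(\varphi_tw)$ with $U(0,w)=\Id$. Consider the smooth
function
\[E(t,w):=\int_0^tU(t',w)f(\varphi_{t'}w)\,dt'.\]
The sum $U(t,w)u^f(\varphi_tw)+E(t,w)$ is constant in $t$, and $u^f$ vanishes at
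both ends of each orbit. Hence
\[u^f(w)=E(\tau_+(w),w)=E(\tau_-(w),w).\]
So $u^f$ is continuous, and smooth away from $S(\partial M)$. Near
$w_0\in S(\partial M)$, strict convexity allows us to apply (\ref{division})
with $\beta(t,w):=b(\pi\varphi_tw)$, which vanishes at $t=\tau_\pm(w)$. This
gives
\[u^f=E_0+\tau_+E_1=E_0+\tau_-E_1.\]
At interior points $\tau_+\ne\tau_-$, so there $E_1=0$ and $u^f=E_0$. By
continuity $u^f=E_0$ on a neighbourhood of $w_0$ in $SM$.
\end{proof}

We say that a sequence \emph{decays rapidly} if it is $O(|k|^{-N})$ as
$k\to-\infty$, for every $N$.

\begin{lemma}\label{modes}
Let $h=h^-\in L^2(SM,\C^n)$, extended by zero to $SM_1$. Suppose that $\|h_k\|$
decays rapidly, and that $TP_sh=0$ as a distribution in the interior of $SM_1$.
Then $h\in\N_s$.
\end{lemma}
\begin{proof}
The coefficients $\tilde h_k\in L^2(\C)$ are supported in $M$. By
(\ref{coords}), the equations $(P_sh)_{k-1}=0$ take the form
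\[\partial_{\bar z}\tilde h_k+\partial_z\tilde h_{k-2}=e_k,\qquad k\le-1.\]
Here $e_k$ is a linear combination of
$\tilde h_k,\tilde h_{k-1},\tilde h_{k-2}$, whose matrix coefficients are
smooth in $z$ and affine in $k$. The symbols of $\partial_z$ and
$\partial_{\bar z}$ both have modulus $|\xi|/2$. So, with $\mathcal F$ the
Fourier transform in the plane,
\[|\xi|\,|\mathcal F\tilde h_k|\le|\xi|\,|\mathcal F\tilde h_{k-2}|
+2|\mathcal Fe_k|.\]
We iterate this at each $\xi$. Since
$\sup|\mathcal F\tilde h_j|\le C\|h_j\|\to0$ as $j\to-\infty$, we obtain
$|\xi|\,|\mathcal F\tilde h_k|\le2\sum_{j\le k}|\mathcal Fe_j|$. In Sobolev
norms this gives
\[\|\nabla\tilde h_k\|_{H^l}\le2\sum_{j\le k}\|e_j\|_{H^l}
\le C_l\sum_{j\le k}|j|\,\|\tilde h_j\|_{H^l}.\]
By induction on $l$, the norms $\|\tilde h_k\|_{H^l}$ are finite and decay
rapidly for every $l\ge0$. Thus $h$ is smooth on $\C\times S^1$. Being
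supported in $SM$, it vanishes on $\partial(SM)$.
\end{proof}

\section{Injectivity of \texorpdfstring{$I_{A,\Phi}$}{the Transform}}

\begin{theorem}\label{vanish}
For every unitary pair and every $s\in\mathbb R$ we have $\N_s=0$.
\end{theorem}
\begin{proof}
Suppose not. By Lemma~\ref{large}, $s_*:=\sup\{s:\N_s\ne0\}$ is finite. Choose
$s>s_*-\eps_0/2$ and a nonzero $h\in\N_s$.

For $W\in\E$ and $u\in C^\infty(SM,\C^n)$, let $Wu$ be the distribution
$\zeta\mapsto(W,\zeta u)$ in the interior of $SM_1$, defined componentwise. Its
mode of order $k$ is $\sum_{j\ge0}W_ju_{k-j}$, extended by zero outside $SM$.
In particular,
\begin{equation}\label{product}
\|(Wh)_k\|\le\|W\|_\E\sum_{j\ge0}(1+j)\|h_{k-j}\|_{L^\infty},
\end{equation}
and the right side decays rapidly because $h$ is smooth.

Let $\eps\in(\eps_0/2,\eps_0)$. For any test function $\zeta$, the product
$\zeta h$ vanishes on $\partial(SM)$. So (\ref{weak}) applies to it and gives
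\[-(W^\eps,(G\zeta)h)+\eps(W^\eps,a\zeta h)=(W^\eps,\zeta Gh).\]
This says that $(G+\eps a)(W^\eps h)=W^\eps Gh$ in the interior of $SM_1$.
Adding the terms of order zero and using (\ref{conj}), we get
\[P_{s+\eps}(e^{\eps\psi}W^\eps h)=e^{\eps\psi}W^\eps P_sh.\]
The right side has no modes below $-1$, since $W^\eps$ is holomorphic and
$TP_sh=0$. By (\ref{trunc}), (\ref{product}) and Lemma~\ref{modes},
\[e^{\eps\psi}(W^\eps h)^-\in\N_{s+\eps}.\]
But $s+\eps>s_*$, so this space is zero.

Fix $k<0$. We have shown that $(W^\eps h)_k=0$ for $\eps_0/2<\eps<\eps_0$. By
(\ref{product}), the map $W\mapsto(Wh)_k$ is bounded from $\E$ to $L^2$. Hence
$\eps\mapsto(W^\eps h)_k$ is analytic for $|\eps|<\eps_0$, and so vanishes
identically. At $\eps=0$ this says $h_k=0$. Thus $h=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f=F+\sigma$ and $u=u^f$. Then $u|_{\partial(SM)}=0$, and $u$ is smooth by
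Lemma~\ref{smooth}. By (\ref{trunc}) we have $TP(u^-)=-Tf=0$. So $u^-\in\N_0$,
and $u^-=0$ by Theorem~\ref{vanish}. The same argument applies to $\bar u$,
with the unitary pair $(\bar A,\bar\Phi)$, and shows that $u$ has no positive
modes either. Hence $p:=-u$ is a smooth function on $M$, it vanishes on
$\partial M$, and
\[d_Ap+\Phi p=\sigma+F.\]
The parts odd and even in $v$ give $\sigma=d_Ap$ and $F=\Phi p$.
\end{proof}

\section{Applications to Scattering Data and Tensor Tomography}\label{appl}
We finish by recovering the remaining results of \cite{A13}, using the
reductions of \cite{PSU12} and \cite{PSU13} respectively. The surface is still
simple. Let $U_{A,\Phi}:SM\to U(n)$ solve $PU=0$ with $U=\Id$ on
$\partial_-(SM)$. Its restriction to $\partial_+(SM)$ is the scattering data
$C_+^{A,\Phi}$.

\begin{corollary}
If two unitary pairs satisfy $C_+^{A,\Phi}=C_+^{B,\Psi}$, then
$B=U^{-1}dU+U^{-1}AU$ and $\Psi=U^{-1}\Phi U$ for some smooth $U:M\to U(n)$ with
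$U|_{\partial M}=\Id$.
\end{corollary}
\begin{proof}
The maps $Z\mapsto AZ-ZB$ and $Z\mapsto\Phi Z-Z\Psi$ form a unitary pair on
$\C^{n\times n}$. Let $\hat P$ be its transport operator. The function
$U:=U_{A,\Phi}U_{B,\Psi}^{-1}$ equals $\Id$ on $\partial(SM)$ and satisfies
$\hat PU=0$, so
\[\hat P(U-\Id)=-(A-B+\Phi-\Psi).\]
By the proof of Theorem~\ref{main}, $U$ is a smooth function on $M$. The odd
and even parts of $\hat PU=0$ are the two stated identities.
\end{proof}

\begin{corollary}
Let $(A,\Phi)$ be a unitary pair and $m\ge0$. Suppose $f\in C^\infty(SM,\C^n)$
has $f_k=0$ for $|k|>m$, and $I_{A,\Phi}f=0$. Then $f=Pu$ for a smooth $u$ with
$u|_{\partial(SM)}=0$ and $u_k=0$ for $|k|\ge m$.
\end{corollary}
\begin{proof}
Take $u:=-u^f$, which is smooth by Lemma~\ref{smooth}. By (\ref{coords}),
$G\theta$ is the sum of $\lambda$ and a real 1-form. So $P':=P-i(m-1)G\theta$
is the operator of a unitary pair. We have
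\[P'(e^{i(m-1)\theta}u)=e^{i(m-1)\theta}f,\]
and the right side has no modes below $-1$. By (\ref{trunc}) and
Theorem~\ref{vanish}, $e^{i(m-1)\theta}u$ is holomorphic. That is, $u_k=0$ for
$k\le-m$. Complex conjugation gives the same for $k\ge m$.
\end{proof}

Smooth functions with modes $|k|\le m$ are exactly the sums of symmetric tensor
fields of rank at most $m$. The case $n=1$, $A=0$, $\Phi=0$ is therefore the
tensor tomography theorem of \cite{A13}.

\end{document}
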